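\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroA}{Theorem~\ref{thm:singular}}
\newtheorem*{IntroB}{Theorem~\ref{thm:regular}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ham}{\mathsf{Ham}_\infty}
\newcommand{\uxi}{\underline{\xi}}

\title{Multisymplectic Observable Reduction by Normalizers}
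\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D05, 53D20, 70S05}

\begin{document}

\begin{abstract}
We give a short proof of the reduction theorem of Blacker, Miti and Ryvkin for the $L_\infty$-algebra of observables of a premultisymplectic manifold $(M,\omega)$. It covers both the existence of the reduced algebra along an arbitrary subset $N\subseteq M$ and its embedding into the observables of the geometric quotient. The proof rests on two observations: the multibrackets are iterated commutators of operators in which $\omega$ does not appear, and reducibility means membership in a single normalizer. As a by-product, the original construction is freed of its invariance hypothesis on $\omega$.
\end{abstract}

\maketitle

\section{Introduction}

A mechanical system with constraints and symmetries can be reduced in two ways. One may restrict the phase space and divide by the symmetry group, as Marsden--Weinstein \cite{MW} and Meyer \cite{Meyer} do. Or one may follow Dirac \cite{Dirac} and \'Sniatycki--Weinstein \cite{SW}, and divide the normalizer of the constraints in the Poisson algebra by the constraints themselves. The second method survives the appearance of singularities, and it needs almost no proof, since the Jacobi identity makes every normalizer a Lie algebra.

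In multisymplectic geometry the Poisson algebra gives way to an $L_\infty$-algebra $\Ham(M,\omega)$ \cite{Rogers,CFRZ}. The first method was extended to this setting by Blacker \cite{Blacker}. Blacker, Miti and Ryvkin \cite{BMR} then constructed a reduction of $\Ham(M,\omega)$ along any subset $N\subseteq M$, and embedded it in the observables of the quotient manifold in the regular case. Their proof passes through twelve lemmas, which check the closure properties of the auxiliary spaces one at a time. Miti and Ryvkin \cite{MR} later recovered the construction from a general theory of Gerstenhaber algebras and BV-modules within the constraint triple formalism of \cite{DEW}.

The purpose of this paper is to show that the classical normalizer argument already suffices, provided it is carried out among the operators on differential forms.

\subsection*{Summary and results}

Let $\g\curvearrowright M$ be a Lie algebra action tangent to a subset $N\subseteq M$. We use the reducible observables $\Ham(M,\omega)_{[N]}$ and the vanishing observables $I_{\Ham}(N)$ of \cite{BMR}, which are recalled in Section~\ref{ssec:defs}.

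\begin{IntroA}
For every pre-$n$-plectic form $\omega$, the reducible observables form an $L_\infty$-subalgebra of $\Ham(M,\omega)$, in which the vanishing observables form an $L_\infty$-ideal.
\end{IntroA}

The quotient is the \emph{reduction} $\Ham(M,\omega)_N$. In \cite[Sections~3.2 and~3.3]{BMR} it is constructed under the assumption that $\omega$ is $\g$-invariant along $N$. No such assumption is made here.

\begin{IntroB}
Let a connected Lie group $G$ act on $M$, preserving a closed embedded submanifold $N$ on which it acts freely and properly, and let $\omega$ be reducible. Then restriction to $N$ and descent to $M_N=N/G$ define a strict $L_\infty$-morphism
\[
r_N\colon \Ham(M,\omega)_{[N]}\to\Ham(M_N,\omega_N)
\]
whose kernel is $I_{\Ham}(N)$. Hence $\Ham(M,\omega)_N$ embeds in $\Ham(M_N,\omega_N)$.
\end{IntroB}

This is the main theorem of \cite[Section~3.5]{BMR}, announced in the introduction of that paper as Theorem~2.38.

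The argument has three steps.
\begin{itemize}
\item Every multibracket is an iterated commutator of $\dd$, contractions and exterior multiplications (Lemma~\ref{lem:words}).
\item A form or vector field is reducible exactly when its operator normalizes one fixed space $\K$ of operators (Proposition~\ref{prop:normalizer}). All closure properties of reducible and vanishing observables then come from the Jacobi identity.
\item In the regular case, $r_N$ sends an operator to the operator it induces on a subquotient of $\Omega(M)$. It therefore respects commutators.
\end{itemize}

Several ingredients are due to others. The commutator description of the Lie and Courant brackets goes back to Cartan's formulas and is surveyed by Kosmann-Schwarzbach \cite{KS}; derived brackets are applied to the $L_\infty$-algebras of higher Courant algebroids by Zambon \cite{Zambon}. Normalizers in graded Poisson algebras are used to reduce Poisson and Courant structures in \cite{CZ,BCMZ}. The idea that the reduction should be carried out on the Cartan calculus underlying the observables is that of \cite{MR}. The elementary Lemmas~\ref{lem:tangent} and~\ref{lem:regular} have counterparts in \cite{BMR}, where the Hamilton equation is also used to rewrite some terms of the brackets, and where reducible vector fields are remarked to be those preserving the constraints and the gauge directions. Our contribution is to remove $\omega$ from the brackets altogether and to unite the conditions on forms and on vector fields in one normalizer. No result of \cite{BMR} or \cite{MR} is used in the proofs.

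Section~\ref{sec:review} recalls the observables and takes the first step. Section~\ref{sec:reduction} proves both theorems. Section~\ref{sec:examples}, which is not needed for them, treats the symplectic case and a non-invariant example.

\subsection*{Notation and conventions}

Signs follow \cite{BMR}. The fundamental vector field of $\xi\in\g$ is $\uxi$, and we abbreviate $\iota_{\uxi}$ and $\Lie_{\uxi}$ to $\iota_\xi$ and $\Lie_\xi$. A \emph{module} is a $C^\infty(M)$-submodule of $\X(M)$. Subalgebras, ideals and morphisms of $L_\infty$-algebras are strict: a subalgebra is a graded subspace closed under all multibrackets, an ideal contains every multibracket having one argument in it, and a morphism is a linear map of degree zero commuting with all multibrackets. A quotient by an ideal inherits the multibrackets.

\section{Review of multisymplectic observables}\label{sec:review}

\subsection{The $L_\infty$-algebra of observables}

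Let $(M,\omega)$ be a \emph{pre-$n$-plectic manifold}, that is, a manifold with a closed $(n+1)$-form, $n\geq1$.

\begin{Definition}[observables \cite{Rogers}, {\cite[Theorem~4.7]{CFRZ}}]
The $L_\infty$-algebra $\Ham(M,\omega)$ consists in degree $0$ of the pairs $(v,\alpha)\in\X(M)\oplus\Omega^{n-1}(M)$ with
\begin{equation}\label{eq:hamilton}
\dd\alpha=-\iota_v\omega,
\end{equation}
and in degree $i$, for $1-n\leq i\leq-1$, of the forms $\beta\in\Omega^{n-1+i}(M)$. In negative degrees $l_1\beta=\dd\beta$, read as $(0,\dd\beta)$ when $i=-1$. On pairs $\sigma_i=(v_i,\alpha_i)$,
\begin{align*}
l_2(\sigma_1,\sigma_2)&=\bigl([v_1,v_2],\ \varsigma(2)\,\iota_{v_2}\iota_{v_1}\omega\bigr),\\
l_k(\sigma_1,\dots,\sigma_k)&=\varsigma(k)\,\iota_{v_k}\cdots\iota_{v_1}\omega\qquad(3\leq k\leq n+1),
\end{align*}
where $\varsigma(k)=-(-1)^{k(k+1)/2}$. All remaining multibrackets are zero.
\end{Definition}

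\subsection{Multibrackets as commutators}

The graded $\R$-linear operators on $\Omega(M)$ form a graded Lie algebra under the graded commutator. We identify a form $\alpha$ with the operator $\alpha\wedge(\cdot)$. An expression such as $\iota_v\alpha$ always denotes a form, never a composite of operators. The Cartan calculus reads
\begin{equation}\label{eq:cartan}
\begin{gathered}
{}[\dd,\alpha]=\dd\alpha,\qquad[\iota_v,\alpha]=\iota_v\alpha,\qquad[\Lie_v,\alpha]=\Lie_v\alpha,\qquad[\alpha,\beta]=0,\\
{}[\dd,\iota_v]=\Lie_v,\qquad[\dd,\Lie_v]=0,\qquad[\Lie_v,\iota_w]=\iota_{[v,w]},\qquad[\iota_v,\iota_w]=0.
\end{gathered}
\end{equation}
The \emph{components} of a pair $(v,\alpha)$ are the operators $\iota_v$ and $\alpha$. An observable $\beta$ of negative degree has the single component $\beta$. The components of an observable determine it.

\begin{Lemma}\label{lem:words}
Each component of $l_k(\sigma_1,\dots,\sigma_k)$ is zero or, up to sign, an iterated commutator of $\dd$ and components of the $\sigma_i$ in which a component of $\sigma_1$ occurs. The expression depends only on $n$, $k$ and the degrees of the $\sigma_i$, and not on $(M,\omega)$.
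\end{Lemma}

\begin{proof}
By \eqref{eq:hamilton} and \eqref{eq:cartan}, we have $\dd\beta=[\dd,\beta]$, $\iota_{[v_1,v_2]}=[[\dd,\iota_{v_1}],\iota_{v_2}]$ and
\[
\iota_{v_k}\cdots\iota_{v_1}\omega=-\bigl[\iota_{v_k},\dots[\iota_{v_2},[\dd,\alpha_1]]\dots\bigr].\qedhere
\]
\end{proof}

\section{Reduction of $\Ham(M,\omega)$}\label{sec:reduction}

\subsection{Constraints and reducibility}\label{ssec:defs}

Let $N\subseteq M$ be any subset, and let $I_N\subseteq C^\infty(M)$ be the ideal of functions that vanish on it. The definitions in this subsection are those of \cite{BMR}.

\begin{Definition}[tangency and vanishing]
A vector field $u$ is \emph{tangent to $N$} if $uI_N\subseteq I_N$. We write $\X_N(M)$ for the module of such fields, and $I_\X(N)$ for the module of fields that vanish at every point of $N$. The graded space $I_\Omega(N)$ consists in degree $k\geq0$ of the forms $\beta$ with $\beta(u_1,\dots,u_k)\in I_N$ for all $u_i\in\X_N(M)$.
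\end{Definition}

In \cite{BMR}, $I_\Omega(N)$ is the differential ideal generated by these forms. Part~(i) below shows that this is the same space.

\begin{Lemma}\label{lem:tangent}\leavevmode
\begin{enumerate}
\item[(i)] $I_\Omega(N)$ is a differential ideal of $\Omega(M)$.
\item[(ii)] A vector field $v$ is tangent to $N$ if and only if $\iota_v$ preserves $I_\Omega(N)$.
\item[(iii)] If $w\in I_\X(N)$, then $\iota_w\Omega(M)\subseteq I_\Omega(N)$, and $[u,w]\in I_\X(N)$ for all $u\in\X_N(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The stabilizer $\X_N(M)$ of $I_N$ is closed under brackets. So for $\beta\in I_\Omega(N)$ and $u_i\in\X_N(M)$, every term of
\[
\dd\beta(u_0,\dots,u_k)=\sum_i\pm\,u_i\,\beta(\dots,\hat u_i,\dots)+\sum_{i<j}\pm\,\beta([u_i,u_j],\dots,\hat u_i,\dots,\hat u_j,\dots)
\]
lies in $I_N$. So does every term of the shuffle formula for $\gamma\wedge\beta$, for any form $\gamma$.

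(ii) If $v$ is tangent, $\iota_v$ preserves $I_\Omega(N)$ by definition. For the converse, apply $\iota_v$ to $\dd f$ with $f\in I_N$.

(iii) The form $\iota_w\gamma$ vanishes at each point of $N$, and $[u,w]f=u(wf)-w(uf)\in I_N$ for every function $f$.
\end{proof}

Now fix an action $\g\curvearrowright M$ whose fundamental fields are tangent to $N$. Let $\F$ be the module generated by $I_\X(N)$ and the fields $\uxi$; it is denoted $\X_\g(M)+I_\X(N)$ in \cite{BMR}.

\begin{Definition}[reducibility]
A form $\alpha$ is \emph{reducible} if $\iota_\xi\alpha,\Lie_\xi\alpha\in I_\Omega(N)$ for all $\xi\in\g$. These forms make up $\Omega(M)_{[N]}$. A vector field $v$ is \emph{reducible} if it is tangent to $N$ and $[v,\uxi]\in\F$ for all $\xi\in\g$.

An observable is \emph{reducible} if its form is reducible and, in degree $0$, so is its vector field. A reducible observable is \emph{vanishing} if its form lies in $I_\Omega(N)$ and, in degree $0$, its vector field lies in $\F$. The two resulting graded spaces are written $\Ham(M,\omega)_{[N]}$ and $I_{\Ham}(N)$.
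\end{Definition}

By Lemma~\ref{lem:tangent}\,(i) and (ii), every form in $I_\Omega(N)$ is reducible. Thus in negative degrees $I_{\Ham}(N)$ is simply $I_\Omega(N)$.

\subsection{Reducibility as a normalizer condition}

Consider the graded spaces of operators
\[
\K=\bigl\{\beta+\iota_w+\Lie_{w'}\bigm|\beta\in I_\Omega(N),\ w,w'\in\F\bigr\},\qquad
\Nor=\bigl\{T\bigm|[T,\K]\subseteq\K\bigr\}.
\]
By the Jacobi identity, the normalizer $\Nor$ is a graded Lie algebra, and $\K\cap\Nor$ is an ideal in it. Evaluating on the constant function $1$, and looking in degree $-1$, respectively, we find
\begin{equation}\label{eq:K}
\alpha\in\K\iff\alpha\in I_\Omega(N),\qquad\qquad\iota_v\in\K\iff v\in\F.
\end{equation}

\begin{Proposition}\label{prop:normalizer}
The operator $\dd$ lies in $\Nor$. A form $\alpha$ is reducible if and only if $\alpha\in\Nor$, and a vector field $v$ is reducible if and only if $\iota_v\in\Nor$.
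\end{Proposition}

\begin{proof}
In each case we commute with the generators $\beta$, $\iota_w$, $\Lie_w$ of $\K$, using \eqref{eq:cartan} and \eqref{eq:K}. For $\dd$ this gives $\dd\beta$, $\Lie_w$ and $0$, which lie in $\K$.

We have $\alpha\in\Nor$ exactly when $\iota_w\alpha,\Lie_w\alpha\in I_\Omega(N)$ for all $w\in\F$. As $I_\Omega(N)$ is closed under $\dd$, the condition on $w$ is equivalent to $\iota_w\alpha,\iota_w\dd\alpha\in I_\Omega(N)$. The fields $w$ satisfying it therefore form a module, which contains $I_\X(N)$ by Lemma~\ref{lem:tangent}\,(iii). So it is enough to test $w=\uxi$.

By Lemma~\ref{lem:tangent}\,(ii), we have $\iota_v\in\Nor$ exactly when $v$ is tangent to $N$ and $[v,w]\in\F$ for all $w\in\F$. Since $[v,fw]=f[v,w]+(vf)w$, the fields $w\in\F$ satisfying this form a module. For tangent $v$ it contains $I_\X(N)$, by Lemma~\ref{lem:tangent}\,(iii). Again it is enough to test $w=\uxi$.
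\end{proof}

\begin{Theorem}\label{thm:singular}
For every pre-$n$-plectic form $\omega$, the space $\Ham(M,\omega)_{[N]}$ is an $L_\infty$-subalgebra of $\Ham(M,\omega)$, and $I_{\Ham}(N)$ is an $L_\infty$-ideal of $\Ham(M,\omega)_{[N]}$. In particular,
\[
\Ham(M,\omega)_N=\Ham(M,\omega)_{[N]}\big/I_{\Ham}(N)
\]
is an $L_\infty$-algebra.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:normalizer} and \eqref{eq:K}, an observable is reducible exactly when its components lie in the Lie algebra $\Nor$, and vanishing exactly when they lie in the ideal $\K\cap\Nor$. Since $\dd\in\Nor$, both claims follow from Lemma~\ref{lem:words}. For the second, skew-symmetry lets us take the vanishing argument to be $\sigma_1$.
\end{proof}

\subsection{Comparison with geometric reduction}\label{ssec:regular}

Suppose now that the action comes from a connected Lie group $G$, that $j\colon N\hookrightarrow M$ is a $G$-invariant closed embedded submanifold, and that $G$ acts freely and properly on $N$. Then $\pi\colon N\to M_N=N/G$ is a principal bundle. We use three textbook facts.
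\begin{enumerate}
\item[(a)] Forms and vector fields on a closed embedded submanifold extend to the ambient manifold.
\item[(b)] As $G$ is connected, $\pi^*$ is an isomorphism from $\Omega(M_N)$ onto the algebra of \emph{basic} forms on $N$, those annihilated by all $\iota_\xi$ and $\Lie_\xi$ \cite[Section~31]{Tu}.
\item[(c)] Every derivation of degree $-1$ of a de~Rham algebra is the contraction with a unique vector field \cite[Section~8]{KMS}. Indeed, it kills functions, so it is linear over functions on $1$-forms.
\end{enumerate}

\begin{Lemma}\label{lem:regular}\leavevmode
\begin{enumerate}
\item[(i)] The equation $\pi^*\alpha_N=j^*\alpha$ defines a surjective morphism of differential graded algebras $\rho\colon\Omega(M)_{[N]}\to\Omega(M_N)$, $\alpha\mapsto\alpha_N$, with kernel $I_\Omega(N)$.
\item[(ii)] A vector field lies in $\F$ if and only if its restriction to $N$ is tangent to the fibers of $\pi$.
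\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $x\in N$, the space $T_xN$ is the common kernel of the $\dd f_x$ with $f\in I_N$. So tangency to $N$ has its usual meaning, and (a) gives $I_\Omega(N)=\ker j^*$. Hence $\alpha$ is reducible exactly when $j^*\alpha$ is basic, and the claim follows from (a) and (b).

(ii) A basis $(\xi_i)$ of $\g$ gives a frame of $\ker\pi_*$. If $v|_N=\sum f_i\,\uxi_i|_N$, extend the $f_i$ to $M$; then $v-\sum f_i\,\uxi_i\in I_\X(N)$. The converse is clear.
\end{proof}

\begin{Theorem}\label{thm:regular}
In the setting of this subsection, let $\omega$ be reducible, so that $(M_N,\omega_N)$ is pre-$n$-plectic. Then every reducible vector field $v$ restricts to $N$ and projects to a vector field $v_N$ on $M_N$, and
\[
r_N\colon\Ham(M,\omega)_{[N]}\to\Ham(M_N,\omega_N),\qquad(v,\alpha)\mapsto(v_N,\alpha_N),\quad\beta\mapsto\beta_N,
\]
is a strict $L_\infty$-morphism whose kernel is $I_{\Ham}(N)$. It therefore induces an embedding of $L_\infty$-algebras
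\[
\bar r_N\colon\Ham(M,\omega)_N\hookrightarrow\Ham(M_N,\omega_N).
\]
\end{Theorem}

\begin{proof}
Say that an operator $T$ on $\Omega(M)$ \emph{covers} an operator $T'$ on $\Omega(M_N)$ if $T$ preserves $\Omega(M)_{[N]}$ and satisfies $\rho\circ T=T'\circ\rho$ there. Since $\rho$ is onto, $T$ covers at most one operator. If $S,T$ cover $S',T'$, then $[S,T]$ covers $[S',T']$. By Lemma~\ref{lem:regular}\,(i), $\dd$ covers $\dd$, and a reducible form $\alpha$ covers $\alpha_N$.

Let $v$ be reducible. The derivation $\iota_v$ preserves $\Omega(M)_{[N]}$, because $\iota_v\alpha=[\iota_v,\alpha]\in\Nor$ for reducible $\alpha$. It also preserves $\ker\rho=I_\Omega(N)$. So it covers a derivation of degree $-1$, which by (c) is $\iota_{v_N}$ for a unique $v_N\in\X(M_N)$. Applying this to $\dd f$, where $f$ extends $\pi^*h$ and $h\in C^\infty(M_N)$, gives $(vf)|_N=\pi^*(v_Nh)$. That is, $v|_N$ projects to $v_N$.

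Applying $\rho$ to \eqref{eq:hamilton} yields $\dd\alpha_N=-\iota_{v_N}\omega_N$. Thus $r_N$ is well defined, and the components of a reducible observable $\sigma$ cover those of $r_N\sigma$. In particular, by Theorem~\ref{thm:singular}, the components of $l_k(\sigma_1,\dots,\sigma_k)$ cover those of $r_N\,l_k(\sigma_1,\dots,\sigma_k)$. By Lemma~\ref{lem:words} they also cover those of $l_k(r_N\sigma_1,\dots,r_N\sigma_k)$, so these two observables are equal.

Finally, by Lemma~\ref{lem:regular}, $\alpha_N=0$ exactly when $\alpha\in I_\Omega(N)$, and $v_N=0$ exactly when $v\in\F$. Hence $\ker r_N=I_{\Ham}(N)$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{The symplectic case}

Let $\omega$ be symplectic. An observable $(v_f,f)$ is then determined by $f$, and $l_2$ is the Poisson bracket $\{f,h\}=v_fh$. For completeness we derive the two symplectic reduction statements highlighted in the introduction of \cite{BMR}. The first no longer requires $\omega$ to be reducible.

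\begin{Corollary}
For every action tangent to a subset $N$, the reduction $\Ham(M,\omega)_N$ is a Poisson algebra.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:singular}, only products need attention. Let $f,h$ be reducible observables. Then $\uxi(fh)\in I_N$, and $v_{fh}=fv_h+hv_f$ is tangent to $N$. Since $\uxi f\in I_N$, we have $[fv_h,\uxi]=f[v_h,\uxi]-(\uxi f)v_h\in\F$, and likewise for $hv_f$. So $fh$ is a reducible observable. If $f$ is vanishing, then $fh\in I_N$ and $fv_h+hv_f\in\F$, so $fh$ is vanishing.
\end{proof}

\begin{Corollary}
Let a connected Lie group $G$ act freely and properly on $(M,\omega)$ with equivariant moment map $\mu$, and let $N=\mu^{-1}(0)$. Then $\bar r_N$ is an isomorphism onto the Poisson algebra $C^\infty(M_N)$ of the Marsden--Weinstein quotient. The Dirac, \'Sniatycki--Weinstein and Arms--Cushman--Gotay reductions give the same algebra.
\end{Corollary}

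\begin{proof}
Freeness and the equation $\dd\mu_\xi=-\iota_\xi\omega$ show that $\mu$ is a submersion and that, along $N$, the bundles $TN$ and $\ker\pi_*$ are each other's $\omega$-orthogonal. Hence $\omega$ is reducible, $v_f\in\F$ whenever $f\in I_N$, and $v_f$ is tangent to $N$ exactly when $f$ lies in the algebra $A=\Omega^0(M)_{[N]}$. For $f\in A$ we also have $[\uxi,v_f]=v_{\uxi f}\in\F$. So the reducible observables are $A$, the vanishing ones are $I_N$, and $\bar r_N$ is the isomorphism $A/I_N\cong C^\infty(M_N)$ of Lemma~\ref{lem:regular}.

The same observations show that $A$ is the Poisson normalizer of $I_N$ and contains $I_N$. Thus $A/I_N$ is the Dirac reduction \cite{Dirac}. It is also the reduction of \cite{SW}, in which $I_N$ is replaced by the ideal generated by the $\mu_\xi$: the two ideals agree by Hadamard's lemma and a partition of unity. Finally, $M_N$ is a closed submanifold of $M/G$, so each class in $A/I_N$ has an invariant representative. Hence $A/I_N\cong C^\infty(M)^G/I_N^G$, which is the reduction of \cite{ACG}.
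\end{proof}

\subsection{A form that is not invariant}

\begin{Example}
Take $M=N=\R^4$ with $\omega=\dd x\wedge\dd y+e^s\,\dd s\wedge\dd t$, and let $\g=\R$ act by $\partial_s$. Here $I_\Omega(N)=0$ and $\Lie_{\partial_s}\omega\neq0$, so the hypothesis of \cite{BMR} fails. The reducible functions are the $f(x,y,t)$. Their Hamiltonian vector fields
\[
v_f=f_x\,\partial_y-f_y\,\partial_x-e^{-s}f_t\,\partial_s
\]
are reducible, since $[v_f,\partial_s]$ is a multiple of $\partial_s$. The reduction given by Theorem~\ref{thm:singular} is $C^\infty(\R^3)$ with the bracket $f_xh_y-f_yh_x$.
\end{Example}

\section{Outlook}

The proof of Theorem~\ref{thm:singular} never uses the Lie bracket of $\g$. It applies unchanged when the fundamental fields are replaced by any family of vector fields tangent to $N$, for instance the generators of a singular foliation. The method does not determine the cokernel of $\bar r_N$ for $n>1$, called the residue defect in \cite{BMR} and discussed further in \cite{MR}. That is a problem of extending solutions of \eqref{eq:hamilton} from $N$ to $M$, and it does depend on $\omega$.

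\end{document}
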